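# Three residues: a short proof of the Burban–Galinat theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burban and Galinat proved that an acyclic, isotropic sheaf of simple Lie algebras on a Weierstraß cubic yields a non-degenerate skew-symmetric solution of the classical Yang–Baxter equation. We give a one-page proof. The three terms of the equation are the three residues of one differential form on the cubic. Regularity and non-degeneracy follow from one partial fraction expansion. We also give short proofs of the accompanying statements on the type of the solution and on the converse.

## 1. The theorem

Let $E\subset\mathbb P^2_{\mathbb C}$ be a Weierstraß cubic with function field $K$ and smooth locus $U$. Let $\Delta\subset U\times U$ be the diagonal. Fix a generator $\omega$ of the dualizing sheaf of $E$; on $U$ it is a regular one-form without zeros. If $E$ is singular, $s$ denotes its singular point, and $\operatorname{res}_s$ is the sum of the residues at the points of the normalization above $s$. All conditions at $s$ are void when $E$ is smooth.

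Let $\mathfrak g$ be a finite-dimensional simple Lie algebra. Let $\mathcal A$ be a coherent sheaf of Lie algebras on $E$, with fibres $\mathcal A|_x$, stalk $A_s$ at $s$, and generic stalk $A_K$. We write $\kappa$ for Killing forms and $\gamma$ for Casimir tensors. Assume:

- **(H1)** $H^0(E,\mathcal A)=H^1(E,\mathcal A)=0$.
- **(H2)** $\mathcal A|_x\cong\mathfrak g$ for all $x\in U$.
- **(H3)** $\operatorname{res}_s\kappa(f,g)\,\omega=0$ for all $f,g\in A_s$.

The sheaf need not be locally free at $s$.

If a section $f$ has at most a simple pole at $y\in U$, its *residue* there means $\operatorname{res}_y(f\omega)\in\mathcal A|_y$. By (H1) and the exact sequence
$$0\to\mathcal A\to\mathcal A(y)\to\mathcal A|_y\to0,$$
each $b\in\mathcal A|_y$ is the residue of a unique section $S_b\in H^0(E,\mathcal A(y))$. For $x\ne y$ in $U$, define $\rho(x,y)\in\mathcal A|_x\otimes\mathcal A|_y$ by
$$(\kappa\otimes\kappa)\bigl(\rho(x,y),\,a\otimes b\bigr)=\kappa\bigl(a,S_b(x)\bigr),\qquad a\in\mathcal A|_x,\ b\in\mathcal A|_y. \tag{1}$$

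**Theorem 1** (Burban–Galinat [BG, Result A and Theorem 4.3]). *Assume (H1)–(H3).*

**(a)** *$\rho$ is skew-symmetric: $\rho(x,y)=-\rho^{21}(y,x)$.*

**(b)** *$\rho$ satisfies the classical Yang–Baxter equation (CYBE): for distinct $x,y,z\in U$,*
$$[\rho^{12}(x,y),\rho^{13}(x,z)]+[\rho^{12}(x,y),\rho^{23}(y,z)]+[\rho^{13}(x,z),\rho^{23}(y,z)]=0 .$$

**(c)** *$\rho$ is a regular section of $\mathcal A\boxtimes\mathcal A$ on $U\times U\setminus\Delta$. It has a simple pole along $\Delta$, with residue $\gamma$ in the first variable.*

**(d)** *$\rho(x,y)$ is non-degenerate for all $(x,y)\notin\Delta$ in a Zariski open neighbourhood of $\Delta$.*

This $\rho$ is the *geometric $r$-matrix* of [BG]. There it is defined from the section of $(\mathcal A\boxtimes\mathcal A)(\Delta)$ on $E\times C$ with residue $\gamma$, for $C\subset U$ affine open. Restricting that section to $E\times\{y\}$ and contracting with $b$ gives a section of $\mathcal A(y)$ with residue $b$, which must be $S_b$.

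### Previous proofs

The construction goes back to Cherednik [C]. I know of three routes to the CYBE in this setting.

1. **Cancellation of poles** [BG, §§3–4]. One constructs $\rho$ from a residue sequence on the surface $E\times C$ and the Künneth formula. Local expansions show that a generalized Yang–Baxter expression has no poles along the three diagonals of $E\times C\times C$. It then vanishes by Künneth. Skew-symmetry converts this into the CYBE, and semicontinuity gives non-degeneracy.

2. **Manin triples** ([D], [BG, §6], [P2, §2], [A]). A formal trivialization of $\mathcal A$ gives a Manin triple in $\mathfrak g(\!(z)\!)$. The correspondence between such triples and formal $r$-matrices [ES, Lecture 6] gives a formal solution. To obtain Theorem 1, one must still construct the global section and identify its expansion with that solution, as in [BG, Theorem 6.4].

3. **Massey products** [P1], [BH]. For the traceless endomorphisms of a simple vector bundle, the CYBE follows from the $A_\infty$-relations in the derived category.

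### What is new

The contribution is the proof in Section 2. It obtains the CYBE directly from the residue theorem for the form $\kappa(S_a,[S_b,S_c])\,\omega$. It obtains (c) and (d) together from a finite formula for $\rho$. It needs no cohomology on products, generalized CYBE, semicontinuity, trivialization of $\mathcal A$, or Manin triples, and it quotes no result about the Yang–Baxter equation.

Several ingredients are known. The description of $\rho$ by residue and evaluation appears in [P1], [BH] and [BG]. Step 1 below is the skew-symmetry argument of [BG]. Formula (5) is a version of the collection formula for Cauchy kernels of Ball and Vinnikov [BV]. Deriving identities of Fay type from the residue theorem is a classical technique.

Result A of [BG] is accompanied by two further assertions: the type of $\rho$ matches the type of $E$, and all rational and elliptic solutions arise from such sheaves. Sections 3 and 4 prove these. They are not needed for Theorem 1.

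## 2. Proof of Theorem 1

The torsion subsheaf of $\mathcal A$ has finite support and no global sections, so it is zero. We therefore regard local sections as elements of $A_K$. By (H2), $\mathcal A|_U$ is a vector bundle, and $\kappa$ is regular on it and non-degenerate on each fibre. Every $S_b$ lies in the Lie algebra $A_s$. We use two facts.

**Residues.** The residue theorem on the normalization of $E$, together with (H3), gives
$$\sum_{q\in U}\operatorname{res}_q\kappa(f,g)\,\omega=0\qquad\text{for } f,g\in A_s. \tag{2}$$

**Partial fractions.** If $f\in A_s$ has only simple poles in $U$, with residues $b_1,\dots,b_n$, then $f=\sum_i S_{b_i}$. Indeed, the difference lies in $H^0(E,\mathcal A)=0$.

When $E$ is smooth, read $A_K$ for $A_s$ in both facts.

Let $x,y,z\in U$ be distinct, and let $a,b,c$ lie in the fibres over $x,y,z$ respectively.

### Step 1. Skew-symmetry

The only possible poles of $\kappa(S_a,S_b)\,\omega$ in $U$ are $x$ and $y$. So (2) reads
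$$\kappa\bigl(a,S_b(x)\bigr)+\kappa\bigl(b,S_a(y)\bigr)=0. \tag{3}$$
By (1), this is (a). Thus contracting $\rho(x,y)$ with $b$ gives $S_b(x)$, and contracting it with $a$ gives $-S_a(y)$.

### Step 2. The Yang–Baxter equation

Apply (2) to $S_a$ and $[S_b,S_c]$. Invariance of $\kappa$ gives
$$\kappa(S_a,[S_b,S_c])=\kappa(S_b,[S_c,S_a])=\kappa(S_c,[S_a,S_b]).$$
Read off the residues at $x$, $y$ and $z$ from the first, second and third expression respectively:
$$\kappa\bigl(a,[S_b(x),S_c(x)]\bigr)+\kappa\bigl(b,[S_c(y),S_a(y)]\bigr)+\kappa\bigl(c,[S_a(z),S_b(z)]\bigr)=0. \tag{4}$$

Now pair each term of the CYBE with $a\otimes b\otimes c$. In each term the bracket occurs in one tensor factor. Contracting the other two factors as in Step 1 gives
$$
\begin{aligned}
[\rho^{12},\rho^{13}]&\longmapsto\kappa\bigl(a,[S_b(x),S_c(x)]\bigr),\\
[\rho^{12},\rho^{23}]&\longmapsto\kappa\bigl(b,[-S_a(y),S_c(y)]\bigr),\\
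[\rho^{13},\rho^{23}]&\longmapsto\kappa\bigl(c,[-S_a(z),-S_b(z)]\bigr).
\end{aligned}
$$
These are the three terms of (4). Since $a,b,c$ are arbitrary, (b) follows.

### Step 3. Regularity and non-degeneracy

Fix $x_0,y_0\in U$, possibly equal. Choose a line $m=0$ meeting $E$ in three distinct points $p_1,p_2,p_3\in U\setminus\{x_0,y_0\}$. Choose a line $\ell=0$ through $y_0$ that is not tangent to $E$ there, and that misses $x_0$ if $x_0\ne y_0$. The function $t=\ell/m$ has at most simple poles at the $p_j$ and is regular elsewhere, including at $s$. Put
$$t'=dt/\omega,\qquad c_j=\operatorname{res}_{p_j}(t\omega),\qquad V=U\setminus\{p_1,p_2,p_3\}.$$
Choose an orthonormal basis $(e_{jk})_k$ of each $\mathcal A|_{p_j}$, and put $f_{jk}=S_{e_{jk}}$.

Let $y\in V$ and $b\in\mathcal A|_y$. The section $(t-t(y))S_b$ is regular away from the $p_j$, and its value at $y$ is $t'(y)b$. At $p_j$ it has at most a simple pole. By (3), its residue there is
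$$c_jS_b(p_j)=-c_j\sum_k\kappa\bigl(f_{jk}(y),b\bigr)e_{jk}.$$
Its partial fraction expansion is therefore
$$(t-t(y))S_b=-\sum_{j,k}c_j\,\kappa\bigl(f_{jk}(y),b\bigr)f_{jk}.$$
Put $N(x,y)=-\sum_{j,k}c_j\,f_{jk}(x)\otimes f_{jk}(y)$, which is a regular section on $V\times V$. Evaluating the expansion at $x\ne y$ and at $y$ gives
$$\rho(x,y)=\frac{N(x,y)}{t(x)-t(y)}\quad\text{if }t(x)\neq t(y),\qquad\qquad N(y,y)=t'(y)\,\gamma. \tag{5}$$

If $x_0\ne y_0$, then $t(x_0)\ne t(y_0)$, so $\rho$ is regular near $(x_0,y_0)$. If $x_0=y_0$, then $t(x)-t(y)$ is a local equation of $\Delta$, because $t'(y_0)\ne0$. So (5) gives a simple pole with residue $\gamma$, which proves (c).

Finally, $N(y_0,y_0)=t'(y_0)\gamma$ is non-degenerate, so $N$ is non-degenerate on a Zariski neighbourhood of $(y_0,y_0)$. This proves (d). ∎

The proof works verbatim over any algebraically closed field of characteristic zero.

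## 3. The type of the solution

The terms *elliptic*, *trigonometric* and *rational* come from the following theorem. We use it only to translate Propositions 2 and 3 into these terms.

**Belavin–Drinfeld theorem** [BD1]. *Let $r$ be a non-degenerate meromorphic germ at $0\in\mathbb C$, with values in $\mathfrak g\otimes\mathfrak g$, such that $r(u-v)$ solves the CYBE. Then:*

- *$r$ is skew-symmetric and extends meromorphically to $\mathbb C$. Its poles are simple and form a discrete subgroup $\Gamma$. Its residue at $0$ is a nonzero multiple of $\gamma$.*
- *There is a homomorphism $\varphi:\Gamma\to\operatorname{Aut}\mathfrak g$ with $r(u+\lambda)=(\varphi_\lambda\otimes1)r(u)$.*
- *If $\Gamma$ has rank $2$, then $r$ is elliptic. If the rank is $1$, then $r$ is equivalent to a trigonometric solution, that is, a rational function of some $e^{ku}$. If the rank is $0$, then $r$ is equivalent to a rational solution.*

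Equivalence means a holomorphic gauge transformation and constant rescalings.

Write $U=\mathbb C/\Gamma$ with $\omega=du$. Then $\Gamma$ has rank $2$, $1$ or $0$ according as $E$ is smooth, nodal or cuspidal.

**Proposition 2.** *The pull-back of $\mathcal A|_U$ to $\mathbb C$ has a holomorphic trivialization, as a bundle of Lie algebras, in which $\rho=r(u-v)$ with $r$ meromorphic and with pole set exactly $\Gamma$. Hence the solution is elliptic, trigonometric or rational according as $E$ is smooth, nodal or cuspidal.*

*Proof.* We use the contraction argument of [BD2].

In a local frame, the bracket of $\mathcal A$ is a holomorphic map into the $GL(\mathfrak g)$-orbit of the bracket of $\mathfrak g$. The orbit map is a submersion, so it has local holomorphic sections. Hence $\mathcal A$ is a trivial bundle of Lie algebras over small discs $D\subset U$.

On such a disc, use the coordinate $u$ and write
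$$\rho(y,z)=\frac{\gamma}{y-z}+\rho_0(y,z)$$
with $\rho_0$ holomorphic. Let $h(y)\in\mathfrak g$ be the image of $\rho_0(y,y)$ under the bracket. Fix $x\in U$ and a basis $(e_i)$ of $\mathcal A|_x$. For $y\in D\setminus\{x\}$ write $\rho(x,y)=\sum_i e_i\otimes r_i(y)$.

Apply $1\otimes[\ ,\ ]$ to the equation $[\rho^{12},\rho^{13}]+[\rho^{12}+\rho^{13},\rho^{23}]=0$, and let $z\to y$. There are three contributions.

- The first term tends to $Q(x,y)=\sum_{i,j}[e_i,e_j]\otimes[r_i(y),r_j(y)]$. This does not depend on the basis or the trivialization.
- The Casimir operator is the identity on $\mathfrak g$. So the polar part of $\rho^{23}$ contributes $\sum_i e_i\otimes\frac{r_i(y)-r_i(z)}{y-z}$, which tends to $\sum_i e_i\otimes r_i'(y)$.
- By the Jacobi identity, the contribution of $\rho_0^{23}$ tends to $\sum_i e_i\otimes[r_i(y),h(y)]$.

Put $\nabla=d/du-\operatorname{ad}h$, which is a derivation of the bracket. Let $\nabla_1,\nabla_2$ denote its actions in the two variables. We have shown that $\nabla_2\rho=-Q$. By (d), this equation determines $\nabla$, so these local connections glue over $U$.

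Exchanging the two variables and the two tensor factors sends $\rho$ to $-\rho$. It fixes $Q$, which is quadratic in $\rho$. Hence $\nabla_1\rho=Q$, and so $(\nabla_1+\nabla_2)\rho=0$.

Trivialize the pull-back to $\mathbb C$ by parallel transport, which preserves the bracket. Then $(\partial_u+\partial_v)\rho=0$, so $\rho=r(u-v)$. By (c), the pole set of $r$ is $\Gamma$. ∎

## 4. The converse

For elliptic solutions the converse was proved in [BH] by explicit computation. For rational solutions it was proved in [BG, §5] using Stolin's theory of orders. The trigonometric case is due to [P2] and [AB], and [A] treats all three cases. We construct the stalk at $s$ directly. The idea of using integrality of the Killing form is taken from [A].

**Proposition 3.** *Let $\mathcal B$ be an algebraic vector bundle of Lie algebras on $U$ with fibres isomorphic to $\mathfrak g$. Let $\rho$ be a rational section of $\mathcal B\boxtimes\mathcal B$ satisfying (a), (b) and (c). Then $\mathcal B$ extends to a sheaf $\mathcal A$ on $E$ that satisfies (H1)–(H3) and has geometric $r$-matrix $\rho$.*

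*Proof.* Define $S_b\in B_K$ by (1). It is regular on $U\setminus\{y\}$ and has at most a simple pole at $y$, with residue $b$. As Steps 1 and 2 show, (a) and (b) amount to (3) and (4). Using invariance and (3) to isolate $a$ in (4), we get
$$[S_b,S_c]=S_{[b,S_c(y)]}+S_{[S_b(z),c]}\qquad(y\ne z). \tag{6}$$

If $E$ is smooth, put $\mathcal A=\mathcal B$ and go to (iv).

Otherwise choose a coordinate $w$ on the normalization $\mathbb P^1$ such that $U=\mathbb C^*$ or $U=\mathbb C$. Then $\omega$ is a constant multiple of $dw/w$ or $dw$ respectively. Let $\widetilde O$ be the ring of rational functions regular on $\mathbb P^1\setminus U$. Let $\mathfrak m\subset\widetilde O$ be the ideal of those $h$ for which $h\omega$ is regular there. The local ring of the node or cusp is $O=\mathbb C+\mathfrak m$. Let $L\subset B_K$ be the $O$-span of all the $S_b$.

**(i) $L$ is finitely generated and spans $B_K$.** Since $U$ is affine, $(x-y)\rho(x,y)$ is a finite sum $\sum_iF_i(x)\otimes G_i(y)$ with $F_i,G_i\in\mathcal B(U)$. Thus
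$$S_b=\sum_i\frac{\kappa(G_i(y),b)}{w-y}\,F_i. \tag{7}$$
So $L$ lies in the finitely generated $O$-module $M=\sum_i\widetilde OF_i$. If $b$ runs through a basis of one fibre, the $S_b$ have independent residues, so they form a $K$-basis of $B_K$.

**(ii) For any $x\in U$, the $S_b$ with $b$ not over $x$ already span $L$.** Their $O$-span $L'$ has full rank, so it contains $\mathfrak m^nM$ for some $n$. By (7), the class of $S_b$ in the finite-dimensional space $M/L'$ is a regular function of $(y,b)$. Indeed, it involves only finitely many Taylor coefficients of $1/(w-y)$ at the points above $s$, and these are regular in $y\in U$. This function vanishes for $y\ne x$, hence also for $y=x$.

**(iii) $L$ is an isotropic Lie subalgebra.** By (ii), it suffices to check both properties on $O$-multiples of pairs $S_a,S_b$ with $a,b$ over distinct points. Closure under the bracket follows from (6).

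It follows that $\widetilde OL$ is a Lie subalgebra. It is free of full rank over the principal ideal domain $\widetilde O$. Computing traces in a basis gives $\kappa(L,L)\subset\widetilde O$. Hence
$$\operatorname{res}_s h\,\kappa(S_a,S_b)\,\omega=0$$
for $h\in\mathfrak m$, since the form is regular above $s$. The same equality holds for $h=1$, by (3) and the residue theorem. So it holds for all $h\in O$.

Let $\mathcal A$ be the sheaf of rational sections of $\mathcal B$ that are regular on $U$ and lie in $L$ at $s$. By (i) and (iii), it is a coherent sheaf of Lie algebras satisfying (H2) and (H3).

**(iv) The cohomology vanishes.** In all cases $S_b\in H^0(E,\mathcal A(y))$, and (2) holds. For $f\in H^0(E,\mathcal A)$, applying (2) to $f$ and $S_b$ gives $\kappa(f(y),b)=0$ for all $y$ and $b$. So $f=0$.

Let $Z\subset U$ be the reduced divisor cut out by $n$ general lines. The sections $S_b$ show that the residue map $H^0(E,\mathcal A(Z))\to\bigoplus_{y\in Z}\mathcal A|_y$ is onto. Hence $H^1(E,\mathcal A)$ embeds in $H^1(E,\mathcal A(Z))$, which is zero for large $n$ by Serre vanishing.

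This proves (H1). By (1), the geometric $r$-matrix of $\mathcal A$ is $\rho$. ∎

**Corollary 4.** *Every rational, elliptic or trigonometric solution arises from a pair $(E,\mathcal A)$ satisfying (H1)–(H3).*

*Proof.* A constant factor in the residue is absorbed by rescaling $\omega$.

A rational solution in the sense of [BG] is a skew-symmetric solution $\gamma/(x-y)+v(x,y)$ with $v$ polynomial. This includes the rational solutions $r(u-v)$ of [BD1], since for them $0$ is the only pole of $r$. Apply Proposition 3 to the cuspidal cubic and $\mathcal B=\mathfrak g\otimes\mathcal O_U$.

For an elliptic or trigonometric solution $r$, take $U=\mathbb C/\Gamma$ and $\mathcal B=(\mathbb C\times\mathfrak g)/\Gamma$, where $\Gamma$ acts on $\mathfrak g$ through $\varphi$. Skew-symmetry gives $r(u-\lambda)=(1\otimes\varphi_\lambda)r(u)$, so $r(u-v)$ descends to a meromorphic section of $\mathcal B\boxtimes\mathcal B$.

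In the elliptic case, the bundle and the section are algebraic by GAGA. In the trigonometric case, $\lambda_0=2\pi i/k$ is a period of $r$, so $\lambda_0\in\Gamma$ and $\varphi_{\lambda_0}=1$. On the finite cover $\mathbb C/\lambda_0\mathbb Z=\mathbb C^*$ of $U$, the bundle is trivial and the section is rational, so both descend algebraically. In either case Proposition 3 applies. ∎
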